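\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{propo}{Proposition}[section]
\newtheorem{defi}[propo]{Definition}
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[propo]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Eigenspaces in irreducible representations]{Sharp bounds for eigenspaces in irreducible representations of simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{simple algebraic groups, finite simple groups, eigenvalue multiplicities, regular elements, Coxeter elements}
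\subjclass{20G05, 20C20}
\maketitle

{\it Abstract.} Let $G$ be a simple algebraic group with Coxeter number $h$, in any characteristic, and let $V$ be a non-trivial irreducible $G$-module. We prove that no regular element of $G$ has a larger eigenspace on $V$ than a Coxeter element does, and that all these eigenspaces have dimension at most $2\dim V/(h+1)$. For an arbitrary element of a classical group, we show that the proportion of $V$ occupied by an eigenspace is essentially at most the corresponding proportion for the natural module. We then confirm a prediction of Guralnick and Malle: every finite quasisimple group has an element whose eigenspaces have dimension at most $\ep\dim V$ on every irreducible module $V$ of dimension at least $D(\ep)$, in every characteristic.

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p\geq 0$, and let $G$ be a simply connected simple algebraic group over $F$, of rank $n$ and Coxeter number $h$. An element $g\in G$ is \emph{regular} if $\dim C_G(g)=n$. Testerman and Zalesski \cite{TZ21,TZ22} study non-central semisimple elements having at most one multiple eigenvalue on some non-trivial irreducible module. With specified exceptions such an element is regular and, if the module is $p$-restricted, even \emph{strongly regular}, meaning that distinct roots take distinct values on it. This paper concerns the problem in the opposite direction:

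\medskip
\noindent $(*)$ Given $g\in G$, how large can an eigenspace of $g$ on an irreducible $G$-module be?

\begin{defi} If $g$ acts linearly on a finite-dimensional space $V$, let $m(g,V)$ be the largest dimension of an eigenspace of $g$ on $V$, and put $\rho(g,V)=m(g,V)/\dim V$.
\end{defi}

We do not assume that $g$ is semisimple. For unipotent $g$, for instance, $m(g,V)$ is the number of Jordan blocks.

The usual approach to $(*)$ is through generation. If $k$ conjugates of $g$ generate an irreducible group, then $\rho(g,V)\leq 1-1/k$. This is effective for bounding codimensions (see \cite{GS}, and \cite{Re} for further results on that problem), but it never gives less than $1/2$. Using Scott's lemma \cite{Sc}, Guralnick and Malle \cite[Theorem 2.1]{GM2} obtain $\rho(g,V)\leq 1/3$ when $n\geq2$, the elements $g$ and $g^2$ are regular semisimple, and $g^3$ is not central. Seitz \cite{Se} bounds the homogeneous components of finite maximal tori, and an analogous bound holds for strongly regular elements, as recalled in \cite[\S1]{TZ22}. Zalesski \cite{Za} treats the elements with at most one multiple eigenvalue.

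Our first result gives the exact maximum over all regular elements, module by module. Let $\dot c\in G$ be a lift of a Coxeter element of the Weyl group. All such lifts are conjugate, and they are regular.

\begin{theo}\label{thA} Let $V$ be a non-trivial irreducible $G$-module and let $g\in G$ be regular. Then
$$m(g,V)\ \leq\ m(\dot c,V)\ \leq\ \frac{2}{h+1}\dim V.$$
\end{theo}

For classical groups we can treat all elements. The next result says that the natural module is essentially the worst case.

\begin{theo}\label{thB} Let $G$ be classical with natural module $N$, where $p\neq2$ if $G=B_n$. Let $V$ be a non-trivial irreducible $G$-module and let $g\in G$.
\begin{enumerate}
\item If $G=A_n$, then $\displaystyle\rho(g,V)\leq\frac{m(g,N)}{\dim N-1}$.
\item If $G=B_n$, $C_n$ or $D_n$, then $\displaystyle\rho(g,V)\leq\frac{m(g,N)+4}{\dim N}$.
\end{enumerate}
\end{theo}

Equality holds in Theorem \ref{thA} and in Theorem \ref{thB}(1) for infinitely many ranks; see Remarks \ref{sharpA} and \ref{sharpB}. Taking $V=N$ shows that in Theorem \ref{thB}(2) only the constant $4$ could be improved.

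The problem also arises for finite groups. In their solution of P.~Neumann's conjecture, Guralnick and Malle \cite{GM1} show that every non-trivial irreducible linear group has an element fixing at most a third of the space. For complex irreducible representations of large degree of finite simple groups, they show that $1/3$ can be replaced by any $\ep>0$, for all eigenspaces \cite[Theorem 6.1]{GM1}; see \cite{GLM} for compact groups. In \cite[\S1]{GM2} they predict that the resulting bound for fixed spaces holds over every algebraically closed field. We prove this for all eigenspaces, with an element that depends on neither the module nor the field.

\begin{theo}\label{thC} For every $\ep>0$ there is an integer $D$ with the following property. Every finite quasisimple group $\Gamma$ contains an element $g$ such that $\rho(g,V)\leq\ep$ for every algebraically closed field $K$ and every irreducible $K\Gamma$-module $V$ with $\dim V\geq D$.
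\end{theo}

Only Theorem \ref{thC} uses the classification of finite simple groups.

The proofs need no information on weight multiplicities. We project the weights onto a plane on which a Weyl group element acts as a rotation, and show that an eigenvector is almost determined by its components in one narrow sector (Proposition \ref{key}). This is an elementary, characteristic-free analogue of the Euler characteristic formula for an irregular connection. Over $\mathbb C$, and for regular unipotent elements, an inequality of this kind follows from the cohomology computation of Frenkel and Gross \cite{FG}. The factorizations that we use correspond to the Stokes data of such connections, whose existence over $\mathbb C$ is studied in \cite{KLMNS,JY}. We do not use the results of these three papers.

\medskip
{\bf Notation.} All $G$-modules are rational and finite-dimensional. Our statements are unaffected by enlarging $F$, so we assume that $F$ is uncountable. We put $m(g,0)=0$.

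Let $B=TU$ be a Borel subgroup, with maximal torus $T$ and unipotent radical $U$. We write $\Om$ for the character group of $T$, $\Phi$ and $\Phi^+$ for the sets of roots and positive roots, and $U_\al$ and $\al^\vee$ for the root subgroup and coroot of $\al\in\Phi$. The Weyl group is $W=N_G(T)/T$, with length function $\ell$. A \emph{lift} of $w\in W$ is a preimage in $N_G(T)$. A \emph{Coxeter element} is a product of all the simple reflections, each taken once. We put $\Phi_w=\{\al\in\Phi^+: w\al\notin\Phi^+\}$ and $U_w=\prod_{\al\in\Phi_w}U_\al$.

For a $G$-module $V$, the $\mu$-weight space is $V_\mu$, and the fixed space of a subgroup $H$ is $V^H$. The set of weights in which $v\in V$ has a non-zero component is denoted by $\supp v$. If $p=0$, every irreducible module counts as $p$-restricted.

\section{Preliminaries}

We use the following standard fact without further reference. Suppose that $v\in V_\mu$ and that $u$ is a product of root elements for roots in $\Psi\subseteq\Phi^+$. Then each weight in $\supp(uv-v)$ is $\mu$ plus a non-empty sum of roots from $\Psi$.

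\begin{defi} Let $w\in W$, let $d\geq2$ be an integer and put $\theta=2\pi/d$. We call $(w,d,P)$ a \emph{rotation} if $P:\Om\to\mathbb C$ is an additive map such that
$$P(w\mu)=e^{i\theta}P(\mu)\quad(\mu\in\Om),\qquad \re P(\al)>0\quad(\al\in\Phi^+).$$
\end{defi}

Fix a rotation for the rest of this section. Arguments of complex numbers with positive real part are taken in $(-\pi/2,\pi/2)$. As $w^d$ preserves $\Phi^+$, we have $w^d=1$. No root is mapped to the imaginary axis, and therefore
\begin{equation}\label{eq1}
\Phi_w=\{\al\in\Phi^+:\arg P(\al)>\pi/2-\theta\}
\end{equation}
contains exactly one root from each $\langle w\rangle$-orbit. In particular $\ell(w)=|\Phi|/d$.

Let $S$ be the subtorus of $T$ with character group $\Om/\ker P$. It is normalized by every lift of $w$, and $C_G(S)=T$. For a $G$-module $V$, the space $V^S$ is the sum of the $V_\mu$ with $P(\mu)=0$. For an open sector $\Sigma\subset\mathbb C\setminus\{0\}$ of angle $\theta$, let $V[\Sigma]$ be the sum of the $V_\mu$ with $P(\mu)\in\Sigma$. The $d$ sectors $e^{ij\theta}\Sigma$ are disjoint and weight multiplicities are $W$-invariant, so
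\begin{equation}\label{eq2}
\dim V[\Sigma]\leq\frac1d(\dim V-\dim V^S).
\end{equation}

The next lemma is a simple variant of the cross-section theorems in \cite{St2,HL}.

\begin{lemma}\label{normal} Let $x_1,\dots,x_k$ be lifts of $w$. Every element of $Ux_kU\cdots Ux_1U$ is conjugate to $x_ku_k\cdots x_1u_1$ for some $u_1,\dots,u_k\in U_w$.
\end{lemma}

\begin{proof} For $-\pi/2\leq\phi\leq\pi/2-\theta$, let $U(\phi)$ be the product of the $U_\al$ with $\al\in\Phi^+$ and $\arg P(\al)>\phi$. This set of roots is closed, so $U(\phi)$ is a group and the product may be taken in any order. The given element is conjugate to $x_ku_k\cdots x_1u_1$ with all $u_j\in U=U(-\pi/2)$.

Suppose that all $u_j\in U(\phi)$. Write $u_j=u_j'u_j''$, where $u_j''\in U_w$ and $u_j'$ involves only roots with argument in $(\phi,\pi/2-\theta)$. Then $y_j=x_ju_j'x_j^{-1}$ involves only positive roots with argument greater than $\phi+\theta$, and $x_ju_j=y_jx_ju_j''$. Put $y_0=y_k$. Conjugating by $y_k$ replaces each $u_j$ by $u_j''y_{j-1}$, which lies in $U(\min\{\phi+\theta,\pi/2-\theta\})$. After finitely many steps we reach $U(\pi/2-\theta)=U_w$.
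\end{proof}

\begin{propo}\label{key} Let $g=x_ku_k\cdots x_1u_1$, where the $x_j$ are lifts of $w$ and $u_j\in U_w$. Let $E$ be an eigenspace of $g$ on a $G$-module $V$. For $v\in E$ put $v_0=v$ and $v_j=x_ju_jv_{j-1}$, and let
$$E_0=\{v\in E\cap V^S: u_jv_{j-1}=v_{j-1}\text{ for }1\leq j\leq k\}.$$
Then
$$\dim E\leq\frac kd(\dim V-\dim V^S)+\dim E_0.$$
\end{propo}

\begin{proof} Multiplying $P$ by a suitable complex number close to $1$, we may assume that distinct numbers among $0$ and the $P(\mu)$, for $\mu$ a weight of $V$, have distinct real parts. Let
$$\Sigma=\{z\in\mathbb C:\re z<\re(e^{i\theta}z)\text{ and }\re z<\re(e^{-i\theta}z)\}.$$
This is the open sector of angle $\theta$ bisected by the negative real axis. Consider the linear map $E\to V[\Sigma]^k$ sending $v$ to the projections of $v_0,\dots,v_{k-1}$. By \eqref{eq2}, it suffices to show that every non-zero $v$ in its kernel lies in $E_0$. Since $v_k$ is a non-zero multiple of $v_0$, we may read the index of $\supp v_j$ modulo $k$. Let $X$ be the union of these supports.

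Choose $\mu\in X$ with $\re P(\mu)$ minimal, say $\mu\in\supp v_j$. By minimality, $u_{j+1}$ does not change the $\mu$-component of $v_j$. Hence $w\mu\in\supp v_{j+1}$, and $\re P(w\mu)\geq\re P(\mu)$. Also $w^{-1}\mu\in\supp(u_jv_{j-1})$, which gives $\re P(w^{-1}\mu)\geq\re P(\mu)$. If $P(\mu)\neq0$, then both inequalities are strict, so $P(\mu)\in\Sigma$, contrary to the choice of $v$. Thus $P(\mu)=0$, and every non-zero element of $P(X)$ has positive real part.

Suppose that $P(X)\neq\{0\}$. Choose $\nu\in X$ with $P(\nu)\neq0$ and $\psi=\arg P(\nu)$ minimal, say $\nu\in\supp v_j$. Then $w^{-1}\nu\in\supp(u_jv_{j-1})$ is the sum of an element of $X$ and some roots from $\Phi_w$. By \eqref{eq1}, the non-zero number $P(w^{-1}\nu)$ has positive real part, and its argument $\psi'$ satisfies $\psi'\geq\psi$ or $\psi'>\pi/2-\theta$. But $\psi=\psi'+\theta$, because $\theta\leq\pi$. This contradicts both alternatives.

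Hence all $v_j$ lie in $V^S$, and so does $u_jv_{j-1}-v_{j-1}=x_j^{-1}v_j-v_{j-1}$. On the other hand, $\re P$ is positive on the support of this vector. So the vector is zero, and $v\in E_0$.
\end{proof}

\section{Regular elements}

There is a rotation $(c,h,P)$ in which $c$ is a Coxeter element. This is clear for $n=1$. For $n\geq2$, a suitable Coxeter element $c$ acts as a rotation through $2\pi/h$ on a plane in $\Om\otimes\mathbb R$ that meets the open dominant chamber \cite[\S3.17]{Hu}. We take for $P$ the orthogonal projection onto this plane, suitably oriented and identified with $\mathbb C$ so that the positive real axis is strictly dominant.

Throughout this section we use this rotation and a lift $\dot c$ of $c$. By Steinberg's cross-section theorem \cite[Theorems 1.4 and 7.9]{St2}, the set $\dot cU_c$ consists of regular elements, meets every regular class, and maps onto $T/W$ under the quotient map $G\to T/W$.

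\begin{lemma}\label{gen} There exists $u\in U_c$ such that no proper closed subgroup of $G$ contains $S$, $\dot c$ and $u$.
\end{lemma}

\begin{proof} For $0\neq\mu\in\Om$, the elements $u\in U_c$ for which the semisimple part of $\dot cu$ is conjugate into $\ker\mu$ form a proper closed subset. As $F$ is uncountable, we can choose $u$ outside all these subsets and with all its root coordinates non-zero. The semisimple part of $\dot cu$ then generates a dense subgroup of a maximal torus.

Let $M$ be a closed subgroup containing $S$, $\dot c$ and $u$. Its maximal tori are maximal in $G$, and one of them contains $S$. Since $C_G(S)=T$, we get $T\leq M$. Now $M\cap U_c$ is normalized by $T$, so it is the product of the root subgroups that it contains \cite[Proposition 14.4]{Bo}. It contains $u$, so it equals $U_c$. Finally, $\Phi_c$ meets every $\langle c\rangle$-orbit on $\Phi$, and hence $M=G$.
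\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}] Put
$$a=m(\dot c,V^S),\qquad b=\frac1h(\dim V-\dim V^S).$$
We may assume that $g\in\dot cU_c$. Apply Proposition \ref{key} with $k=1$. The space $E_0$ lies in an eigenspace of $\dot c$ on $V^S$, so $m(g,V)\leq a+b$.

Next we show that $m(\dot c,V)=a+b$. Write $c=s_1\cdots s_n$, with corresponding simple roots $\al_i$ and fundamental weights $\omega_i$. The elements $\omega_i-c\omega_i=s_1\cdots s_{i-1}\al_i$ form a basis of the root lattice. So every element of $T$ fixed by $c$ is central, and in particular $\dot c^h$ acts on $V$ as a scalar $z$. Every weight $\mu$ with $P(\mu)\neq0$ has a $\langle c\rangle$-orbit of length $h$. Therefore, on the sum of these weight spaces, the $\lam$-eigenspace of $\dot c$ has dimension $b$ whenever $\lam^h=z$. Every eigenvalue of $\dot c$ on $V^S$ satisfies this equation, and the claim follows.

Now let $A$ be an eigenspace of $\dot c$ on $V^S$, and let $u$ be as in Lemma \ref{gen}. If $0\neq v\in A$ and $uv=v$, then $G$ stabilizes the line $Fv$, which is impossible. So $u-1$ is injective on $A$. By \eqref{eq1}, it maps $A$ into $V[\Sigma]$, where $\Sigma$ is the sector $\pi/2-\theta<\arg z<\pi/2$. Thus $a\leq b$ by \eqref{eq2}, and
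$$(h+1)(a+b)\leq 2(a+hb)\leq2\dim V.\qedhere$$
\end{proof}

\begin{rem}\label{sharpA} Let $p\neq2$. For the natural module of $B_n$, the $3$-dimensional module of $A_1$ and the $7$-dimensional module of $G_2$, we have $\dim V=h+1$ and $a=b=1$. So the second inequality of Theorem \ref{thA} is an equality in these cases.
\end{rem}

\section{Classical groups}

In this section we prove Theorem \ref{thB}. We fix $g\in G$ and write $m=m(g,N)$.

\subsection{Groups of type $A_n$}

Here $G=\SL(N)$, $\dim N=n+1$, the torus $T$ is diagonal with respect to a fixed basis, and $W$ is the symmetric group on $\{1,\dots,n+1\}$. We may assume that $m<n$, so that $n\geq2$. The plan is to apply Proposition \ref{key} with $k=m$ and $d=n$, choosing the factorization of $g$ so that $E_0=0$.

The first step in the following proof is a case of Rosenbrock's theorem on controllability indices \cite{Ro}.

\begin{lemma}\label{krylov} Let $c$ be the Coxeter element $(1,2,\dots,n+1)$. Then $g$ is conjugate to an element of $(B\dot cB)^m$.
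\end{lemma}

\begin{proof} The element $g$ has $m$ invariant factors. So $N$ has a basis
$$\{g^jv_i:1\leq i\leq m,\ 0\leq j<d_i\}.$$
Suppose that $d_1\geq d_2+2$, and let $H$ be the span of the basis vectors other than $g^{d_1-1}v_1$. Put $v_2'=v_2+tg^{d_1-d_2-1}v_1$ with $t\in F$. Replacing $g^jv_2$ by $g^jv_2'$ for $j<d_2$ gives another basis of $H$, while $g^{d_2}v_2'\notin H$ for all but one value of $t$. Thus we can replace $(d_1,d_2)$ by $(d_1-1,d_2+1)$. Repeating and renumbering, we reach $d_1\geq\dots\geq d_m\geq d_1-1$.

For any $(v_1,\dots,v_m)\in N^m$, define $v_{j+m}=gv_j$ for $j\geq1$. We have just shown that the condition that $v_1,\dots,v_{n+1}$ be a basis defines a non-empty open subset of $N^m$. The map $(v_1,\dots,v_m)\mapsto(v_2,\dots,v_{m+1})$ is an automorphism of $N^m$. So we can arrange that $v_{j+1},\dots,v_{j+n+1}$ is a basis for every $0\leq j\leq m$.

Let $\mathcal F_j$ be the complete flag defined by this ordered basis. Then $\mathcal F_{j+1}$ is also defined by $v_{j+2},\dots,v_{j+n+1},v_{j+1}$, so consecutive flags are in relative position $c$. Since $\mathcal F_m=g\mathcal F_0$, the lemma follows.
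\end{proof}

For $w\in W$, consider the sequences $x_1,\dots,x_m$ of lifts of $w$ such that $g$ is conjugate to an element of $Ux_mU\cdots Ux_1U$. Let $\mathcal X(w)$ be the set of all $N_G(T)$-conjugates of the products $x_m\cdots x_1$ of such sequences. We call $w'$ a \emph{cyclic shift} of $w$ if $w=ab$ and $w'=ba$ with $\ell(w)=\ell(w')=\ell(a)+\ell(b)$.

\begin{lemma}\label{shift} If $w'$ is a cyclic shift of $w$, then $\mathcal X(w')=\mathcal X(w)$.
\end{lemma}

\begin{proof} For $x,x'\in N_G(T)$ we have $UxUx'U=Uxx'U$ whenever the lengths of their images in $W$ add. Also, permuting the factors of a product of subsets cyclically does not change the set of conjugacy classes that it meets. Write $x_j=a_jb_j$, with $a_j,b_j$ lifts of $a,b$, and put $a_0=a_m$. We may then replace the $x_j$ by the lifts $b_ja_{j-1}$ of $w'$, and this conjugates their product by $a_m$. The converse inclusion follows by symmetry.
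\end{proof}

We need two facts from \cite[Theorems 3.1.4 and 3.2.9]{GP}. First, any two Coxeter elements are linked by a sequence of cyclic shifts. Secondly, an element that is not of minimal length in its conjugacy class is linked by cyclic shifts to an element $sys$, where $s$ is a simple reflection and $\ell(sys)=\ell(y)+2$.

We now choose the rotation. Take the $n$ vertices of a regular polygon centred at $0\in\mathbb C$, together with $0$ itself, placed so that these $n+1$ numbers have distinct real parts. List them in order of decreasing real part as $P(\ep_1),\dots,P(\ep_{n+1})$, where the $\ep_i$ are the weights of $N$. Their sum is zero, so this defines $P$ on $\Om$. Let $w\in W$ be the $n$-cycle induced by multiplication by $e^{2\pi i/n}$. Then $(w,n,P)$ is a rotation, and the torus $S$ has $n+1$ distinct weights on $N$.

Let $\Lambda\leq F^\times$ be the group generated by the eigenvalues of $g$, and put $l=\gcd(m,n)$. For $x\in\mathcal X(w)$, the cycles of the image of $x$ in $W$ give a decomposition $N=N_0\oplus N_1\oplus\dots\oplus N_l$, where $\dim N_0=1$ and $\dim N_i=n/l$ for $i\geq1$. Put $\delta_i=\det(x|_{N_i})$.

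\begin{lemma}\label{generic} There exists $x\in\mathcal X(w)$ such that $\delta_1^{a_1}\cdots\delta_l^{a_l}\notin\Lambda$ for every non-zero $(a_1,\dots,a_l)\in\mathbb Z^l$.
\end{lemma}

\begin{proof} We have $\ell(w)=|\Phi|/n=n+1$. The sum of the $P(\ep_j)$ over a $w$-stable set of indices is zero, whereas $P(\ep_1+\dots+\ep_i)$ has positive real part for $1\leq i\leq n$. So $w$ lies in no proper standard parabolic subgroup of $W$, and cyclic shifts preserve this property.

There are $n$-cycles of length $n-1$. Hence $w$ is linked by cyclic shifts to some $sys$ with $\ell(y)=n-1$. A reduced word for $y$ must contain all $n-1$ simple reflections other than $s$, so $sy$ is a Coxeter element. By Lemmas \ref{krylov} and \ref{shift}, $\mathcal X(sy)$ is non-empty. Thus $g$ is conjugate to an element of
$$(U\dot sUy_mU)\cdots(U\dot sUy_1U),$$
where the $y_j$ are lifts of $y$, and $\dot s$ is a lift of $s$ in the subgroup $\SL_2$ belonging to the corresponding simple root $\al$.

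In $\SL_2$, the double coset $U_\al\dot sU_\al$ consists of all matrices with the same lower left entry as $\dot s$. For any $z\in F^\times$, every lower left entry occurs in $\al^\vee(z)\dot s^{-1}U_\al\dot s$. Therefore
$$U\dot sU\subseteq U\al^\vee(z)\dot s^{-1}U\dot sU.$$
Substitute this in each bracket, with arbitrary parameters $z_m,\dots,z_1$. Then move the first double coset to the end and multiply the double cosets together in threes. This shows that $\mathcal X(sys)=\mathcal X(w)$ contains
$$x=\al^\vee(z_m)y_m\cdots\al^\vee(z_1)y_1=\prod_{i=0}^{m-1}(y^i\al)^\vee(z_{m-i})\cdot y_m\cdots y_1.$$

As $y$ is an $n$-cycle and $sy$ is an $(n+1)$-cycle, $s$ interchanges the fixed point of $y$ with another point $b$. The points $b,yb,\dots,y^{l-1}b$ represent the $l$ cycles of $y^m$ of length $n/l$. So by varying $z_m,\dots,z_{m-l+1}$ we can give $\delta_1,\dots,\delta_l$ arbitrary values in $F^\times$. Since $\Lambda$ is countable and $F$ is not, the lemma follows.
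\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}(1)] By Lemmas \ref{generic} and \ref{normal}, we may assume that $g=x_mu_m\cdots x_1u_1$, where the $x_j$ are lifts of $w$, $u_j\in U_w$, and $x=x_m\cdots x_1$ has the property in Lemma \ref{generic}. By Proposition \ref{key}, it suffices to show that $E_0=0$ for each eigenspace $E$ of $g$ on $V$. Suppose that $0\neq v\in E_0$, and let $M$ be the stabilizer of the line $Fv$. We shall obtain the contradiction $M=G$.

Put $u_j'=(x_{j-1}\cdots x_1)^{-1}u_j(x_{j-1}\cdots x_1)$. Then $g=xu_m'\cdots u_1'$, and each $u_j'$ fixes $v$. So $M$ contains $S$, $x$ and the $u_j'$. A rational approximation to $\re P$ gives a cocharacter of $S$ that is positive on $\Phi^+$. Hence $1$ lies in the closure of the $S$-conjugacy class of $u_j$. The same holds for $u_j'$, since the $x_i$ normalize $S$. Thus $u_j'\in M^\circ$.

We claim that $M^\circ$ is irreducible on $N$. As $S\leq M^\circ$, every $M^\circ$-stable subspace $N'$ is spanned by basis vectors. If $N'$ is also $x$-stable, then it is a sum of some of the $N_i$, it is $g$-stable, and
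$$\det(x|_{N'})=\det(g|_{N'})\in\Lambda.$$
Since $\delta_0\delta_1\cdots\delta_l=1$, the choice of $x$ forces $N'=0$ or $N'=N$. Now put $H=N_1\oplus\dots\oplus N_l$. The smallest $M^\circ$-stable subspace containing $N_0$ and the largest one contained in $H$ are both $x$-stable, so they are $N$ and $0$ respectively. A subspace spanned by basis vectors either contains $N_0$ or lies in $H$, and the claim follows. In particular $M^\circ$ is reductive.

The element $x^{2n/l}$ acts on $N_i$ as the scalar $\delta_i^2$ for $i\geq1$, and these scalars are multiplicatively independent. So $M^\circ$ contains every element of $G$ that is scalar on each $N_i$. In particular it contains the one-dimensional torus $Z$ of elements that are scalar on $N_0$ and on $H$. Being generated by a maximal torus containing $Z$ and its root subgroups, $M^\circ$ is generated by $C_{M^\circ}(Z)$ together with
$$R^-=M^\circ\cap(1+\Hom(N_0,H)),\qquad R^+=M^\circ\cap(1+\Hom(H,N_0)).$$
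Conjugation by $Z$ induces all non-zero scalars on these two spaces of homomorphisms. Hence $R^-=1+\Hom(N_0,H_1)$ and $R^+=1+\Hom(H/H_2,N_0)$ for some $C_{M^\circ}(Z)$-stable subspaces $H_1,H_2$ of $H$. Then $N_0\oplus H_1$ and $H_2$ are $M^\circ$-stable, so $H_1=H$ and $H_2=0$. Now $R^+$ and $R^-$ generate $\SL(N)$, and $M=G$.
\end{proof}

\begin{rem}\label{sharpB} Let $n\geq3$ and $n+1=mf$, where $f$ is even and not divisible by $p$. Let $g$ be a scalar multiple of a diagonal matrix in which each $f$-th root of unity occurs $m$ times. On $V=\wedge^2N$, a primitive $f$-th root of unity is an eigenvalue of this matrix with multiplicity $(n+1)m/2$. Hence $\rho(g,V)=m/n$.
\end{rem}

\subsection{Groups of type $B_n$, $C_n$ and $D_n$}

Here $N$ carries a non-degenerate symplectic or quadratic form. In the symplectic case, ``totally singular'' means totally isotropic.

We use the following part of the classification of unipotent isometries $u$ of such spaces; see \cite{He} and \cite[Chapters 3, 4 and 6]{LS}. The space is an orthogonal sum of non-degenerate $u$-stable subspaces of two kinds:
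\begin{enumerate}
\item[(a)] the direct sum of two totally singular $u$-stable subspaces, on each of which $u$ has a single Jordan block;
\item[(b)] a subspace on which $u$ has a single Jordan block.
\end{enumerate}
A space of kind (b) is determined by its dimension, up to $u$-equivariant isometry. This dimension is odd in the orthogonal case with $p\neq2$, and even otherwise.

\begin{lemma}\label{lagr} There is a totally singular $g$-stable subspace $Y\subset N$ of dimension $n$ with $m(g,Y)\leq\lceil m/2\rceil$.
\end{lemma}

\begin{proof} Let $N(\lam)$ be the generalized $\lam$-eigenspace of $g$. If $\lam\neq\pm1$, then $N(\lam)\oplus N(\lam^{-1})$ is an orthogonal sum of at most $m$ pairs of dual totally singular Jordan blocks. We put one block from each pair into $Y$, dividing our choices as evenly as possible between $\lam$ and $\lam^{-1}$.

If $\lam=\pm1$, decompose $N(\lam)$ as above for $u=\lam g$. From each summand of kind (a), take one of its two blocks. Group the summands of kind (b) in pairs, with at most one left over.

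Let $A,A'$ be such a pair, of dimensions $a\geq a'$. Let $A_i$ be the unique $u$-stable subspace of $A$ of dimension $i$, so that $A_i^\perp\cap A=A_{a-i}$. Then $A_i$ is totally isotropic for $2i\leq a$. It is totally singular for $2i<a$. Indeed, for a quadratic form $Q$ with $p=2$, we have $A_i=(u-1)A_{i+1}$, and $Q(uv-v)=(uv,v)=0$ for $v\in A_{i+1}$. Take $i=(a-a')/2$. There is a $u$-equivariant isometry $\psi:A_{a-i}/A_i\to A'$, and
$$\{v+\sqrt{-1}\,\psi(v+A_i):v\in A_{a-i}\}$$
is a totally singular single Jordan block of dimension $(a+a')/2$. We put it into $Y$.

From a left-over summand $A$ of dimension $a$, we take $A_{\lfloor a/2\rfloor}$. There is no such summand in the orthogonal case with $p=2$, since unipotent elements of $G$ then have an even number of Jordan blocks on $N$.

In this way $N(\lam)$, for $\lam=\pm1$, contributes at most $\lceil m/2\rceil$ blocks, of total dimension $\lfloor\dim N(\lam)/2\rfloor$. If $p\neq2$, then $\dim N(-1)$ is even because $g$ has determinant $1$. So $\dim Y=n$.
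\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}(2)] We may assume that $m+4<\dim N$. Then $n\geq3$, and $k=\lceil m/2\rceil$ is less than $n-1$. Let $Y$ be as in Lemma \ref{lagr}. Its stabilizer $Q$ is a parabolic subgroup containing $g$, and the derived group of a Levi factor is $H\cong\SL(Y)$. There is an element $g'\in H$ such that $g$ acts as a scalar multiple of $g'$ on every irreducible $Q$-module. In particular $m(g',Y)\leq k$.

The composition factors of $V|_Q$ are irreducible for $H$, and $m(g,V)$ is at most the sum of the numbers $m(g',V')$ over these factors $V'$. If $V'$ is non-trivial for $H$, then $\rho(g',V')\leq k/(n-1)$ by part (1).

As $n\geq3$, no root of $G$ vanishes on a maximal torus of $H$. So $H$ contains a regular semisimple element of $G$. By Theorem \ref{thA} applied to this element, at most $2\dim V/(h+1)$ of the factors are trivial for $H$. Therefore
$$\rho(g,V)\leq\frac{k}{n-1}+\Big(1-\frac k{n-1}\Big)\frac2{h+1}\leq\frac{2k+3}{\dim N}\leq\frac{m+4}{\dim N}.$$
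For the middle inequality, note that both sides are affine in $k$. It holds at $k=0$ because $\dim N\leq h+2$, and at $k=n-1$ because $\dim N\leq2n+1$.
\end{proof}

\section{Finite groups and Theorem \ref{thC}}

Theorem \ref{thA} deals with groups of Lie type of large rank in their defining characteristic. We now treat the other cases.

\subsection{Algebraic groups of bounded rank}

The first half of the next proof develops the idea, which goes back to \cite{Se}, of comparing eigenspaces that differ by root values. The second half is a standard Fourier argument of Littlewood--Offord type; compare \cite{VW}.

\begin{propo}\label{bounded} Given $\Phi$ and $\ep>0$, there are integers $L$ and $D$, independent of $p$, with the following property. Let $t\in T$ have finite order, and suppose that $\al(t)$ has order at least $L$ for every $\al\in\Phi$. Then $\rho(t,V)\leq\ep$ for every irreducible $G$-module $V$ with $\dim V\geq D$.
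\end{propo}

\begin{proof} Fix $L\geq3|\Phi|/\ep$. By the theorems of Steinberg and Curtis \cite[II.3.15 and II.3.17]{Ja}, $V$ is a tensor product of Frobenius twists of non-trivial $p$-restricted irreducible modules $M_1,\dots,M_a$, each of which is irreducible for $\mathfrak g={\rm Lie}(G)$. Twisting does not change the eigenvalue multiplicities of $t$, so $\rho(t,V)\leq\rho(t,M_i)$ for every $i$. Let $e_\al\in\mathfrak g$ be root vectors.

Let $E$ be an eigenspace of $t$ on $M=M_i$. The spaces $e_\al^jE$, for $1\leq j\leq L$, belong to distinct eigenvalues and have non-increasing dimensions. So $\dim e_\al^LE\leq\dim M/L$. Suppose that $\dim E>|\Phi|\dim M/L$. Then the common kernel of the $e_\al^L$ on $E$ is non-zero. It is $T$-stable, so it contains a weight vector $v$. Filter $M=U(\mathfrak g)v$ by degree. The associated graded module is a cyclic module for the symmetric algebra of $\mathfrak g$, annihilated by ${\rm Lie}(T)$ and by all $e_\al^L$. Hence $\dim M\leq L^{|\Phi|}$.

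We are therefore done unless $\dim M_i\leq L^{|\Phi|}$ for all $i$. In that case we can make $a$ as large as we wish by choosing $D$ large.

The $e_\al$ have zero common kernel on $M_i$, so one of them has rank at least $\dim M_i/|\Phi|$. Choose a Jordan basis for it consisting of weight vectors. A Jordan chain of length $j$ contributes $j-1$ to the rank and contains $\lfloor j/2\rfloor$ disjoint pairs of consecutive vectors. So a proportion at least $1/|\Phi|$ of the basis can be grouped into pairs whose weights differ by a root.

Choose a basis vector in each $M_i$, uniformly and independently. The probability that their tensor product has $t$-eigenvalue $\lam$ is the proportion of $V$ occupied by the $\lam$-eigenspace. Condition on the pair, or the unpaired vector, chosen in each factor, and let $b$ be the number of pairs chosen. The eigenvalue is then a constant times $z_1^{\eta_1}\cdots z_b^{\eta_b}$. Here the $\eta_i\in\{0,1\}$ are uniform and independent, and each $z_i$ has finite order at least $L$.

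Let $\mathbb E_\chi$ denote the average over the complex characters of $\langle z_1,\dots,z_b\rangle$. For $b\geq1$, Fourier inversion and H\"older's inequality bound the conditional probability of any given value by
$$\mathbb E_\chi\prod_{i=1}^b\Big|\frac{1+\chi(z_i)}2\Big|\leq\max_i\mathbb E_\chi\Big|\frac{1+\chi(z_i)}2\Big|^b\leq\frac1L+\int_{-1/2}^{1/2}\cos^b(\pi y)\,dy.$$
The last step holds because $\chi(z_i)$ is uniformly distributed on a group of at least $L$ roots of unity, and $\cos(\pi y)$ decreases with $|y|$. Choose $b_0\geq1$ so that the integral is at most $\ep/3$ for $b\geq b_0$. The number $b$ is a sum of $a$ independent indicators, each of mean at least $1/|\Phi|$. So for large $a$ the probability that $b<b_0$ is at most $\ep/3$, and $\rho(t,V)\leq\ep$.
\end{proof}

\subsection{Finite groups of Lie type}

From now on $K$ is an arbitrary algebraically closed field.

\begin{lemma}\label{orbits} Let $\Gamma$ be a finite group, $V$ a $K\Gamma$-module, and $E$ an eigenspace of $g\in\Gamma$ on $V$. Let $R\leq\Gamma$ be normalized by $g$, with $|R|\neq0$ in $K$. For an irreducible character $\chi$ of $R$, let $V(\chi)$ be the corresponding homogeneous component and $l(\chi)$ the length of its $\langle g\rangle$-orbit. Then
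$$\dim E-\dim(E\cap V^R)\leq\sum_{\chi\neq1}\frac{\dim V(\chi)}{l(\chi)}.$$
\end{lemma}

\begin{proof} If the component of $v\in E$ in $V(\chi)$ is zero, then so are its components for the whole orbit of $\chi$. Choose one character from each orbit of non-trivial characters, and project $E$ to the sum of the chosen components. The kernel is $E\cap V^R$.
\end{proof}

Let $p>0$, and let $\sigma$ be a Steinberg endomorphism of $G$ such that $\Gamma=G^\sigma$ is quasisimple.

\begin{lemma}\label{cross} Let $Q^+,Q^-$ be opposite $\sigma$-stable proper parabolic subgroups, and let $R^\pm$ be the intersections of their unipotent radicals with $\Gamma$. Let $g\in\Gamma\cap Q^+\cap Q^-$, and suppose that $C_{R^\pm}(g^j)=1$ for $1\leq j<L$. If ${\rm char}\,K\neq p$, then $\rho(g,V)\leq2/L$ for every non-trivial irreducible $K\Gamma$-module $V$.
\end{lemma}

\begin{proof} A fixed-point-free automorphism of a finite group fixes no non-trivial conjugacy class. By Brauer's permutation lemma, it fixes no non-trivial irreducible character. So by Lemma \ref{orbits}, for each eigenspace $E$, both $E\cap V^{R^+}$ and $E\cap V^{R^-}$ have codimension at most $\dim V/L$ in $E$. The group $\langle R^+,R^-\rangle$ is non-central and is normalized by $\Gamma\cap Q^+$ and $\Gamma\cap Q^-$, which generate $\Gamma$. It therefore equals $\Gamma$, and the two subspaces meet in $0$.
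\end{proof}

\begin{propo}\label{lie} Theorem {\rm\ref{thC}} holds for the family of quasisimple groups $G^\sigma$.
\end{propo}

\begin{proof} In characteristic $p$, the irreducible modules of $\Gamma$ are, up to extension of scalars, restrictions of irreducible $G$-modules \cite{St1}.

Suppose first that the rank is large, so that $\Gamma$ is classical. In characteristic $2$ we replace $B_n$ by $C_n$. The natural module of $\Gamma$ is defined over $\mathbb F_{q_0}$, where $q_0=q^2$ for unitary groups and $q_0=q$ otherwise. Write it as $Y\oplus Y_0\oplus Y'$. For linear groups, take $\dim Y_0=1$ and $Y'=0$. In the other cases, take $Y,Y'$ to be dual maximal totally singular subspaces and $Y_0=(Y\oplus Y')^\perp$. Then $\dim Y_0\leq1$, except that $\dim Y_0=2$ for orthogonal groups of minus type. Let $Q^+$ and $Q^-$ be the stabilizers of the flags $Y\subseteq Y\oplus Y_0$ and $Y'\subseteq Y'\oplus Y_0$.

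Put $k=\dim Y$, and let $\xi\in\mathbb F_{q_0^k}$ have order $(q_0^k-1)/(q_0-1)>q_0^{k-1}$. Let $g\in\SL(Y)\leq\Gamma$ act on $Y\cong\mathbb F_{q_0^k}$ as multiplication by $\xi$. Its eigenvalues on $Y$ are the $k$ distinct numbers $\xi^{q_0^i}$. It is trivial on $Y_0$, and its eigenvalues on $Y'$ are distinct numbers of the form $\xi^{-q^i}$.

Suppose that $g^j$, with $j\geq1$, has a common eigenvalue on two of the three summands. Then $\xi^{j(1+q^i)}=1$ for some $i$ with $1\leq q^i\leq q_0^k$. Replacing $q^i$ by $q_0^k/q^i$ if necessary, we may assume that $q^i\leq q_0^{k/2}$. This gives $j>2^{k/2-2}$. Consequently $g$ is regular semisimple. Moreover, for $1\leq j\leq2^{k/2-2}$ the centralizer of $g^j$ preserves the three summands, so it meets $R^\pm$ trivially. By Theorem \ref{thA} and Lemma \ref{cross}, if the rank exceeds a bound depending on $\ep$, then $\rho(g,V)\leq\ep$ for every non-trivial irreducible $V$ in every characteristic.

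It remains to treat finitely many root systems, so fix $\Phi$. Let $L$ be as in Proposition \ref{bounded}, with $L\geq2/\ep$. Take $T$ and $B$ to be $\sigma$-stable. Then $\sigma$ acts on $\Om\otimes\mathbb R$ as a real number $q>1$ times an isometry, and the character group of $T^\sigma$ is $\Om/(\sigma-1)\Om$ \cite[Proposition 3.2.3]{Ca}.

If $j\al=(\sigma-1)\mu$ with $\al\in\Phi$ and $j\geq1$, then $\mu\neq0$ and $j|\al|\geq(q-1)|\mu|$. So each root has order at least $\gamma(q-1)$ on $T^\sigma$, where $\gamma>0$ depends only on $\Phi$. The proportion of $t\in T^\sigma$ with $\al(t)^j=1$ is thus at most $j/(\gamma(q-1))$. For large $q$ there is therefore an element $g\in T^\sigma$ all of whose root values have order at least $L$.

Proposition \ref{bounded} applies to $g$ in characteristic $p$. For $1\leq j<L$ the element $g^j$ is regular semisimple, so it centralizes no non-trivial unipotent element. Hence Lemma \ref{cross}, with $Q^+=B$, applies in the other characteristics. Only finitely many groups are left, and we take $D$ larger than all their orders.
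\end{proof}

\subsection{Alternating groups}

\begin{propo}\label{alt} Let $\Gamma$ be the double cover of $\Alt(6L+b)$, where $L\geq2$ and $0\leq b\leq5$. Let $g\in\Gamma$ lie over a product of six disjoint $L$-cycles. Then, for every irreducible $K\Gamma$-module $V$,
$$m(g,V)\leq\frac{16}L\dim V+88.$$
\end{propo}

\begin{proof} Label the moved points by $(i,j)$, with $1\leq i\leq6$ and $j\in\mathbb Z/L\mathbb Z$, so that $g$ adds $1$ to $j$. Choose $r\in\{3,5\}$ different from ${\rm char}\,K$. Put
$$\Delta_1=\{(1,0),\dots,(5,0)\},\qquad\Delta_2=\{(2,1),(3,0),\dots,(6,0)\}.$$
Each $\Alt(\Delta_i)$ is generated by two $r$-cycles. For each of these four cycles, its $L$ conjugates under $\langle g\rangle$ have disjoint supports. They generate an elementary abelian group of order $r^L$, which lifts uniquely to a subgroup $R\leq\Gamma$ of the same order. This subgroup is normalized by $g$.

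The translates of $\Delta_1$ and $\Delta_2$ form a connected family of sets covering the $6L$ moved points. So the images of the four groups $R$ generate $H=\Alt(6L)$. The double cover does not split over $H$, so the four groups generate the full preimage $\tilde H$ of $H$.

We estimate the sum in Lemma \ref{orbits} for one such $R$. Its characters are words in $(\mathbb Z/r\mathbb Z)^L$, and $g$ rotates them. As $R$ fixes at least two points, $N_\Gamma(R)$ induces all permutations and sign changes of the coordinates, and these preserve $\dim V(\chi)$. The orbit of a non-zero constant word under sign changes has $2^L$ members, two of which are constant. So the non-zero constant words contribute at most $2^{1-L}\dim V\leq\dim V/L$.

In a non-constant word, some letter occurs $k$ times with $1\leq k\leq L/2$. Two distinct $k$-subsets of $\mathbb Z/L\mathbb Z$ that are invariant under a given non-trivial rotation have no $(k-1)$-subset in common. So there are at most
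$$\frac1k\binom L{k-1}=\frac1{L-k+1}\binom Lk\leq\frac2L\binom Lk$$
invariant $k$-subsets. Hence this rotation fixes a proportion at most $2/L$ of the rearrangements of the word. Since $1/l(\chi)$ is the proportion of rotations fixing $\chi$, its average over these rearrangements is at most $3/L$. The whole sum is therefore at most $4\dim V/L$.

Using all four groups $R$, we obtain
$$m(g,V)\leq\frac{16}L\dim V+\dim V^{\tilde H}.$$
Suppose that $V^{\tilde H}\neq0$, so that $V$ is a module for $A=\Alt(6L+b)$. The irreducible modules of the symmetric group are self-dual. Hence $V^*$ is isomorphic to $V$ or to its conjugate by a transposition normalizing $H$, and $\dim(V^*)^H=\dim V^H$. The matrix coefficients of $V$ are linearly independent functions on $A$. Those coming from $(V^*)^H\otimes V^H$ are constant on the double cosets of $H$, so $(\dim V^H)^2\leq|H\backslash A/H|$. The right side counts the $H$-orbits on $b$-tuples of distinct points, and is at most $(b+1)^b<89^2$.
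\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}] By the classification of finite simple groups and their Schur multipliers, all but finitely many finite quasisimple groups are quotients of a quasisimple group $G^\sigma$ or of the double cover of an alternating group. The first family is covered by Proposition \ref{lie}. Proposition \ref{alt} covers all but finitely many groups of the second family, provided that $D\geq176/\ep$. Finally, we increase $D$ so that it exceeds the orders of the finitely many remaining groups, for which the statement is then vacuous.
\end{proof}

\end{document}
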